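# A short proof of the Peirce decomposition for Kantor triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kantor and Kamiya proved that a tripotent splits a generalized Jordan triple system of second order into eight joint eigenspaces. We give a short proof of the full theorem. The defining identities force two products of commuting operators to vanish, one with two factors and one with four. The eight components correspond to the $2\times4$ ways of choosing one factor from each product. The proof works in any dimension, over any commutative ring containing $1/30$, and gives the projections explicitly.

## 1. The theorem and earlier work

Unless stated otherwise, $\Phi$ is a commutative ring in which $2,3,5$ are invertible, for example a field of characteristic different from $2,3,5$.

A *generalized Jordan triple system of second order*, or *Kantor triple system*, is a $\Phi$-module $U$ with a trilinear product satisfying

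$$(ab(cdf))=((abc)df)-(c(bad)f)+(cd(abf)),\tag{K1}$$

$$K(K(a,b)v,c)\,u=(c,v,K(a,b)u)+K(a,b)(vcu),\tag{K2}$$

where $K(a,b)v=(avb)-(bva)$. It is *weakly commutative* if $(yx(yyy))=((yyy)xy)$ for all $x,y$.

Let $e$ be a *tripotent*, that is, $(eee)=e$. Put

$$Lx=(eex),\qquad Qx=(exe),\qquad Rx=(xee),$$

$$U_{\lambda,\mu}=\{x: Lx=\lambda x,\ Rx=\mu x\},\qquad U_{1,\mu}^{\pm}=\{x\in U_{1,\mu}: Qx=\pm\mu x\}.$$

**Theorem** (Kantor–Kamiya [4, Theorem 1.3], for fields).

**(a)** *$U$ is the direct sum of the eight spaces in this table.*

| | $j=0$ | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|---|
| $i=-1$ | $U_{0,0}$ | $U_{1/2,\,1/2}$ | $U_{1,1}$ | $U_{3/2,\,3/2}$ |
| $i=-2$ | $U_{-1/2,\,0}$ | $U_{0,1}$ | $U_{1/2,\,2}$ | $U_{1,3}$ |

**(b)** *$Q$ vanishes on the first two columns. For $\mu=1,3$ we have $U_{1,\mu}=U_{1,\mu}^+\oplus U_{1,\mu}^-$. The operator $Q$ interchanges $U_{3/2,\,3/2}$ and $U_{1/2,\,2}$, and $Q^2=3$ on both.*

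**(c)** *If $U$ is weakly commutative, then*
$$U_{-1/2,\,0}=U_{1/2,\,2}=U_{3/2,\,3/2}=U_{1,3}^+=0.$$

So there are ten components in general and six in the weakly commutative case. When $\sqrt3\in\Phi$, the last assertion of (b) says that $Q/\sqrt3$ is an involutive correspondence, which is how [4] states it.

### Earlier work

The proof in [4] derives five relations among $L,R,Q$ and solves them using six lemmas and two corollaries. It first splits $U$ into $\ker(R-L)$ and $\ker(R-2L-1)$, by excluding a bad eigenvalue and counting dimensions. It then classifies the joint eigenvectors in each summand. Finally it excludes Jordan blocks in each summand by a case analysis. As written, it uses finite dimension and the existence of eigenvalues.

Elduque, Kamiya and Okubo [3, Lemmas 2.3 and 2.4] give a short treatment of the special case $L=1$. Kantor and Rowen [5] extended the theorem to systems of any finite order $l$, obtaining $l^2+2l$ components. I have not had access to the text of [5], so my step-by-step comparison is with [4]. Section 4 shows that the present proof covers every finite order with one more paragraph.

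### What is new

The contribution is the proof in Section 2. It starts from the same five relations as [4], which we rederive. The splitting, the classification of eigenvectors and the exclusion of Jordan blocks are all replaced by the one-line identity (4) and a partition of unity. The partition of unity is the one familiar from Chung–Yao interpolation at the intersection points of lines [2], and we prove it directly. No outside result is used.

The proof also gives formulas for the projections and removes any assumption on dimension. Section 3 proves the converse statements in [4, Theorems 1.1 and 1.2], and shows that the theorem fails in characteristics $3$ and $5$. The separate study of left units in [4, §3] is not our subject.

## 2. Proof of the theorem

### Step 1. Two vanishing products

In (K1), put $x$ in place of $a$, $b$, $c$, $d$ in turn, and $e$ in all other places. This gives, respectively,

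$$Q^2=(R+L-1)R,\quad QR=(R+L-1)Q,\quad LR=RL,\quad QL=(2-L)Q.\tag{1}$$

In (K2), put $a=x$ and $e$ in all other places. Since $K(x,e)e=(R-L)x$, we get $(R-L)^2=(L+1)(R-L)$, that is,

$$(R-2L-1)(R-L)=0.\tag{2}$$

For $k\in I=\{-2,-1,0,1,2,3\}$ define the commuting operators

$$T_k=R+kL-\tfrac12k(k+1).$$

By (1),
$$QT_k=\bigl(R+L-1+k(2-L)-\tfrac12k(k+1)\bigr)Q=T_{1-k}Q.$$
The relations therefore take the form

$$QT_k=T_{1-k}Q,\qquad Q^2=T_0T_1,\qquad T_{-2}T_{-1}=0.\tag{3}$$

Multiplying the last of these by $Q$ on both sides gives

$$T_0T_1T_2T_3=T_3T_2\,Q^2=Q\,T_{-2}T_{-1}\,Q=0.\tag{4}$$

### Step 2. Any two or three of the $T_k$

For distinct $i,j\in I$, the difference $i-j$ is invertible in $\Phi$, and

$$\frac{T_i-T_j}{i-j}=L-\frac{i+j+1}{2}.\tag{5}$$

Hence the equations $T_ix=T_jx=0$ are equivalent to $Lx=\frac12(i+j+1)x$ and $Rx=-\frac12ij\,x$. Thus

$$V_{i,j}:=\ker T_i\cap\ker T_j=U_{(i+j+1)/2,\;-ij/2},\qquad T_k=-\tfrac12(k-i)(k-j)\ \text{ on }V_{i,j}.\tag{6}$$

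In particular, $T_k$ is invertible on $V_{i,j}$ for $k\ne i,j$. The spaces $V_{i,j}$ with $i<0\le j$ are exactly the entries of the table.

Now let $i,j,k$ be distinct. Subtracting two instances of (5) gives

$$\frac{T_i-T_j}{i-j}-\frac{T_i-T_k}{i-k}=\frac{k-j}{2}.$$

So *the identity operator is a linear combination of any three of the six $T_k$.*

### Step 3. Proof of (a)

Consider a product of $T_k$ with distinct indices that omits at least three indices. Multiply it by $1$, written as a combination of three omitted factors. This expresses it as a combination of products with one more factor, still with distinct indices. Starting from the empty product and doing this four times, we obtain

$$1=\sum_{i<j}c_{ij}P_{ij},\qquad\text{where } P_{ij}=\prod_{k\ne i,j}T_k,\quad c_{ij}\in\Phi.\tag{7}$$

By (3) and (4), a product vanishes if it contains all the negative indices or all the nonnegative indices. So $P_{ij}=0$ unless $i<0\le j$. For those eight pairs, the same rule gives $T_iP_{ij}=T_jP_{ij}=0$, that is, $P_{ij}U\subseteq V_{i,j}$. By (7), the eight spaces span $U$.

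The sum is direct because $P_{ij}$ is invertible on $V_{i,j}$ and zero on the other seven spaces. This proves (a). By (6), the projection onto $V_{i,j}$ is

$$\prod_{k\ne i,j}\frac{-2\,T_k}{(k-i)(k-j)}.$$

### Step 4. Proof of (b)

By (3), $QV_{i,j}\subseteq V_{1-j,\,1-i}$.

If $i<0$ and $j\in\{0,1\}$, both indices of the target are nonnegative. The zero operator $T_{-2}T_{-1}$ is then invertible on the target, so the target is $0$.

In the other two columns, the inclusion says that $Q$ preserves $U_{1,1}$ and $U_{1,3}$, and maps $U_{3/2,\,3/2}$ and $U_{1/2,\,2}$ into each other. On these four spaces $Q^2=(R+L-1)R$ equals $1,9,3,3$ respectively. So $Q$ interchanges the last two bijectively. For $\mu=1,3$, the operator $Q/\mu$ is an involution of $U_{1,\mu}$, which therefore splits as $U_{1,\mu}^+\oplus U_{1,\mu}^-$.

### Step 5. Proof of (c)

Put $y=e+tu$ in $(ye(yyy))=((yyy)ey)$. Both sides have degree at most $4$ in $t$, and the values $t=0,\dots,4$ have invertible differences. We may therefore compare the coefficients of $t$, obtaining
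$$R+L(R+Q+L)=R(R+Q+L)+L.$$
Equivalently,

$$T_{-1}Q+T_{-1}T_1=0.\tag{8}$$

The first term, $T_{-1}Q=QT_2$, vanishes on $V_{-2,0}$ and on $V_{-2,2}$. The second term is invertible on both. Hence $U_{-1/2,\,0}=U_{1/2,\,2}=0$, and then $U_{3/2,\,3/2}=QU_{1/2,\,2}=0$. On $U_{1,3}$, equation (8) reads $2Q+6=0$, so $U_{1,3}^+=0$. ∎

## 3. The converse, and the excluded characteristics

The following is the operator form of the theorem, [4, Theorems 1.1 and 1.2].

**Proposition 1.** *Three endomorphisms $L,R,Q$ of a $\Phi$-module satisfy (1) and (2) if and only if (a) and (b) hold. In that case, (8) holds if and only if the four spaces listed in (c) vanish.*

*Proof.* Section 2 used only (1), (2) and, for (c), equation (8). This proves both "only if" statements.

Assume (a) and (b). Clearly $LR=RL$ and $T_{-2}T_{-1}=0$. We check the other two relations of (3) on each $V_{i,j}$.

- For $j=0,1$, both sides of both relations vanish.
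- For $j=2,3$, the operator $Q$ maps $V_{i,j}$ into $V_{1-j,1-i}$. The scalar in (6) is unchanged under $(i,j,k)\mapsto(1-j,1-i,1-k)$, so $QT_k=T_{1-k}Q$. The values $1,9,3,3$ of $Q^2$ prescribed by (b) are those of $T_0T_1$.

So (3) holds. The cases $k=0,1$ of its first relation give back the formulas for $QR$ and $QL$. Hence (1) and (2) hold.

Finally, both terms of (8) vanish on $V_{-1,0}$, $V_{-1,1}$, $V_{-1,2}$ and $V_{-2,1}$, and they cancel on $U_{1,3}^-$. So (8) holds if the other four spaces vanish. ∎

Aranda-Orna and Córdova-Martínez [1] note that it is unknown whether an idempotent of a Kantor pair always gives a Peirce decomposition when only characteristic $2$ is excluded. The next example, viewed as the pair $(U,U)$ with idempotent $(e,e)$, shows that a decomposition into eigenspaces of $L$ need not exist.

**Proposition 2.** *Over every field $\Phi$ of characteristic $3$ or $5$, there is a three-dimensional Kantor triple system with a tripotent for which $L$ is not diagonalizable.*

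*Proof.* Write the characteristic as $2m+1$, and let $s=m(m+1)/2$. On $M=\Phi^2$ put

$$N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad L=1+N,\qquad R=s+mN,\qquad Q=\begin{pmatrix}s&0\\0&-s\end{pmatrix}.$$

Then $N^2=0$, $QN=-NQ$ and $R+L-1=s-mN$, which give (1). Also $T_{-m}=0$, which gives (2).

On $U=\Phi e\oplus M$ define $(eee)=e$ and, for $x\in M$,
$$(eex)=Lx,\qquad (exe)=Qx,\qquad (xee)=Rx.$$
Let all products with at least two arguments in $M$ be zero.

It suffices to check (K1) and (K2) when each argument is $e$ or lies in $M$. If no argument lies in $M$, both are immediate. If at least two do, every term vanishes. If exactly one does, then (K1) is a relation in (1), or is trivial when that argument is $f$. Likewise (K2) is (2) up to sign, or is trivial because $K(e,e)=0$.

So $U$ is a Kantor triple system, and $L$ has a Jordan block on $M$. ∎

## 4. Arbitrary finite order

Let $\mathfrak g=\bigoplus_n\mathfrak g_n$ be a $\mathbb Z$-graded Lie algebra with $\mathfrak g_n=0$ for $|n|>l$, where $l\ge1$. Let $\sigma$ be an involutive automorphism with $\sigma\mathfrak g_n=\mathfrak g_{-n}$. Give $U=\mathfrak g_1$ the product $(xyz)=[[x,\sigma y],z]$. This is the Lie-theoretic description of generalized Jordan triple systems of order at most $l$. In this setting we recover the $l(l+2)$ components of [5].

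**Proposition 3.** *Let $\Phi$ be any commutative ring in which $(2l+1)!$ is invertible, and let $e\in U$ be a tripotent. Then*

$$U=\bigoplus_{-l\le i<0\le j\le l+1}V_{i,j},\qquad V_{i,j}=U_{(i+j+1)/2,\;-ij/2}.$$

*The operator $Q$ vanishes on $V_{i,j}$ for $j=0,1$. For $j\ge2$ it maps $V_{i,j}$ bijectively onto $V_{1-j,1-i}$, and $Q^2=\frac14ij(i-1)(j-1)$ on $V_{i,j}$.*

*Proof.* The Jacobi identity gives (K1), and hence (1). Put $E=\operatorname{ad}e$, $F=\operatorname{ad}\sigma e$ and $H=[E,F]$. Then $[H,E]=E$, and induction on $k$ gives the usual $\mathfrak{sl}_2$ formula

$$FE^k=E^{k-1}\bigl(EF-kH-\tfrac12k(k-1)\bigr).$$

On $U$ we have $H=L$ and $EF=R$, so $FE^k=E^{k-1}T_{-k}$ there. Since $E^lU\subseteq\mathfrak g_{l+1}=0$,

$$T_{-1}\cdots T_{-l}=F^lE^l|_U=0.$$

Multiplying by $Q$ on both sides, as in (4), gives $T_0T_1\cdots T_{l+1}=0$. Steps 2 and 3 now apply with $I=\{-l,\dots,l+1\}$, the expansion in Step 3 being performed $2l$ times. As in Step 4, $QV_{i,j}\subseteq V_{1-j,1-i}$, and the target is zero for $j=0,1$. For $j\ge2$, formula (6) shows that $Q^2=T_0T_1$ is the stated invertible scalar on both spaces. ∎
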